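\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Law}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}

\title{Short Proofs of Duality, Attainment and Stability for Wasserstein-Relaxed Entropic Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Xu and Zhang recently introduced Wasserstein-relaxed entropic martingale optimal transport (WEMOT). They proved strong duality, dual attainment, quantitative stability, and convergence to martingale optimal transport. We give short, self-contained proofs of these four theorems, and three of them come out stronger. The dual problem is attained for all marginals with finite second moments and all regularization parameters. The value is locally Lipschitz in both marginals, which improves the H\"older exponent $2/3$ to the sharp exponent $1$. The convergence rate holds without compact support of the second marginal.
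\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\mu,\nu\in\mathcal P_2(\R^d)$, let $c$ be a bounded continuous cost, and let $\Pi_M(\mu,\nu)$ be the set of laws of pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $\E[Y\mid X]=X$. The martingale optimal transport (MOT) value
\[
M(\mu,\nu):=\inf_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi
\]
is finite exactly when $\mu\preceq_{cx}\nu$ in convex order \cite{Strassen}. For $d\ge2$ it can be discontinuous in the marginals \cite{BJ}. To obtain a stable substitute, Chen, Xu and Zhang \cite{CXZ} define, for $\lambda,\epsilon>0$, the WEMOT value
\begin{equation}\label{eq:WEMOT}
M^{\lambda,\epsilon}(\mu,\nu):=\inf_{\substack{\eta\in\mathcal P_2(\R^d)\\ \pi\in\Pi_M(\mu,\eta)}}
\biggl\{\int c\,d\pi+\epsilon H(\pi\mid\mu\otimes\eta)+\lambda W_2^2(\eta,\nu)\biggr\}.
\end{equation}
Their paper has four main theorems \cite[Theorems 3.1, 3.4, 3.7 and 3.9]{CXZ}. We reprove all four at full strength without invoking any result of \cite{CXZ}. Apart from textbook facts, we need only Strassen's theorem, quoted above, and Koml\'os's subsequence theorem.

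Our first result concerns stability. The estimate in \cite{CXZ} has order $W_2(\mu,\widetilde\mu)^{2/3}+W_2(\nu,\widetilde\nu)$. Its proof restores the martingale property by a shift, hides the shift under Gaussian noise, and controls the entropy through a chain of conditional mutual information identities. We keep the shift and the noise, and bound the entropy by one comparison with a product measure. This comparison works for any noise. We may therefore apply the correction only with a small probability $p$, magnified by $1/p$, and we obtain
\[
\bigl|M^{\lambda,\epsilon}(\widetilde\mu,\widetilde\nu)-M^{\lambda,\epsilon}(\mu,\nu)\bigr|
=O\bigl(W_2(\mu,\widetilde\mu)+W_2(\nu,\widetilde\nu)\bigr).
\]

The largest simplification is in dual attainment. The proof in \cite{CXZ} first shows that the optimal relaxed marginal $\eta^*$ is nondegenerate. It then solves the entropic martingale dual problem for $(\mu,\eta^*)$ by a Galerkin scheme, and transfers the solution to WEMOT by controlling affine gauges. Unless $\mu$ is a Dirac mass, this requires $\mu$ to be compactly supported, $\nu$ to be widely spread, and $\lambda$ to be large. We maximize the WEMOT dual directly. A single Gaussian integration bounds all normalized near-maximizers, and Koml\'os's theorem and Fatou's lemma then give a maximizer, with no extra hypothesis. The Gaussian integration is borrowed from Step~4 of the proof of \cite[Theorem 3.4]{CXZ}, where it checks the integrability of an optimizer that has already been constructed. Our observation is that, applied to a maximizing sequence, it replaces the whole construction.

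For strong duality, \cite{CXZ} applies the Fenchel--Moreau theorem on a product of four spaces of signed measures, and most of the work is a lower semicontinuity proof along nets. We write the problem in terms of one probability measure on $(\R^d)^3$. Compactness then reduces duality to separating a point from a closed convex set in a Euclidean space, as in classical proofs of minimax theorems \cite{Fan}.

Finally, the rate of convergence to MOT in \cite{CXZ} rests on the bounded martingale multipliers of Carlier, Malamut and Sylvestre \cite{CMS}. We replace that input by an explicit formula that turns a coupling with small drift into a martingale coupling. The remaining steps of our convergence proof are condensed versions of those in \cite{CXZ}.

Several other works are close to ours. Koml\'os's theorem is a familiar route to dual optimizers in martingale transport; see, for example, \cite{GKL}. Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS} prove dual attainment for weak transport through a uniform integrability estimate on maximizing sequences. They apply it to martingale problems in which the \emph{first} marginal is relaxed. Moving a coupling to new marginals while controlling entropy by data processing is the shadow technique of Eckstein and Nutz \cite{EN}. Mattesini and Wiesel \cite{MW} correct couplings with small drift in three stages, using a reference coupling with bounded density. Lemma~\ref{lem:drift} is a one-step correction of the same kind, under the more restrictive spread condition of \cite{CXZ}.

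Section~\ref{sec:formulation} fixes notation and reformulates the problem, and Section~\ref{sec:main} contains the statements. Duality is proved in Section~\ref{sec:duality} and attainment in Section~\ref{sec:attainment}. Section~\ref{sec:stability} treats stability and convergence, and is independent of Sections~\ref{sec:duality} and~\ref{sec:attainment}. The fixed-marginal attainment result \cite[Proposition 3.6]{CXZ} is neither used nor reproved.

\section{Problem Formulation}\label{sec:formulation}

\subsection{Notation and preliminaries}

All functions are Borel. We write $\mu(\varphi):=\int\varphi\,d\mu$, and $m_\mu$ and $m_2(\mu)$ for the mean and second moment of $\mu$. The set of couplings is $\Pi(\mu,\nu)$, and $\Law(U)$ is the law of $U$. The letter $G$ always denotes an $N(0,I_d)$ vector independent of the variables introduced before it.

We use the following standard properties of the relative entropy $H$ between probability measures; see \cite{DE,PW}. It is nonnegative, jointly convex and jointly weakly lower semicontinuous. The sublevel sets of $H(\cdot\mid\mu)$ are weakly compact. It satisfies the chain rule
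\[
H\bigl(\alpha(du)\alpha_u(dv)\mid\beta(du)\beta_u(dv)\bigr)=H(\alpha\mid\beta)+\int H(\alpha_u\mid\beta_u)\,\alpha(du).
\]
It does not increase when both measures are pushed through the same map or Markov kernel (data processing). Mutual information is $I(U;U'):=H(\Law(U,U')\mid\Law(U)\otimes\Law(U'))$.

The next lemma is an instance of the usual variational bound on mutual information \cite{PW}.

\begin{lemma}\label{lem:noise}
Let $W,Z,\Xi$ be random vectors, with $Z$ and $\Xi$ in $\R^d$. Suppose that the conditional law of $\Xi$ given $(W,Z)$ is a kernel $\theta_W$ depending only on $W$. Then, for every $\theta\in\mathcal P(\R^d)$,
\begin{equation}\label{eq:noise}
I(W;Z+\Xi)\le I(W;Z)+\E H(\theta_W\mid\theta).
\end{equation}
In particular, for every square-integrable $W$ in $\R^d$ and every $\sigma>0$,
\begin{equation}\label{eq:gauss}
I(W;W+\sigma G)\le\frac d2\log\Bigl(1+\frac{\E|W|^2}{d\sigma^2}\Bigr)\le\frac{\E|W|^2}{2\sigma^2}.
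\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, the right side of \eqref{eq:noise} equals $H(\Law(W,Z,\Xi)\mid\Law(W)\otimes\Law(Z)\otimes\theta)$. Apply the map $(w,z,\xi)\mapsto(w,z+\xi)$ and put $\beta:=\Law(Z)*\theta$. This entropy is then at least
\[
H\bigl(\Law(W,Z+\Xi)\mid\Law(W)\otimes\beta\bigr)=I(W;Z+\Xi)+H\bigl(\Law(Z+\Xi)\mid\beta\bigr),
\]
which proves \eqref{eq:noise}. For \eqref{eq:gauss}, take $Z=0$, $\Xi=W+\sigma G$ and $\theta=N(0,(\sigma^2+\E|W|^2/d)I_d)$.
\end{proof}

\subsection{WEMOT as a problem on triples}\label{subsec:triples}

Let $P$ be the law of a triple $(X,Z,Y)$ in $(\R^d)^3$, with marginals denoted by $P_X$, $P_{XZ}$, and so on. Define
\[
J(P):=\E\bigl[c(X,Z)+\lambda|Z-Y|^2\bigr]+\epsilon H(P_{XZ}\mid\mu\otimes P_Z),
\qquad
\mathcal K:=\{P:\ P_Y=\nu,\ J(P)<\infty\}.
\]
Every $P\in\mathcal K$ has $\E|Z|^2<\infty$. We call $P\in\mathcal K$ \emph{admissible} for $(\mu,\nu)$ if $P_X=\mu$ and $\E[Z\mid X]=X$. In that case the entropy in $J$ is $I(X;Z)$. Gluing the coupling $\pi$ in \eqref{eq:WEMOT} to an optimal coupling of $\eta$ and $\nu$ shows that
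\begin{equation}\label{eq:triples}
M^{\lambda,\epsilon}(\mu,\nu)=\inf\{J(P):\ P\text{ admissible}\}.
\end{equation}

As in \cite{CXZ}, put
\[
K(\mu,\nu):=\Bigl(\frac{2\|c\|_\infty}{\lambda}+\frac{\epsilon}{2\lambda}m_2(\mu)+\bigl(\sqrt d+W_2(\mu,\nu)\bigr)^2\Bigr)^{1/2}.
\]
Take a $W_2$-optimal coupling $(X,Y)$ of $\mu$ and $\nu$, and let $Z=X+G$. By \eqref{eq:gauss}, this triple is admissible and has $J\le\lambda K(\mu,\nu)^2-\|c\|_\infty$. On the other hand, $J\ge\lambda\E|Z-Y|^2-\|c\|_\infty$ for every triple. Thus the infimum in \eqref{eq:triples} is finite, and it may be restricted to triples with
\begin{equation}\label{eq:K}
\E|Z-Y|^2\le K(\mu,\nu)^2.
\end{equation}

\section{Main Results}\label{sec:main}

From now on, $\mu,\nu\in\mathcal P_2(\R^d)$, $c\in C_b(\R^d\times\R^d)$ and $\lambda,\epsilon>0$. Any further hypothesis is stated where it is used.

\subsection{Strong duality}

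For $f:\R^d\to\R$, $h:\R^d\to\R^d$ and $g:\R^d\to[-\infty,\infty]$, set
\begin{align*}
\Gamma^\epsilon_{f,h}(z)&:=-\epsilon\log\int\exp\Bigl(\frac{f(x)+h(x)\cdot(z-x)-c(x,z)}{\epsilon}\Bigr)\mu(dx),\\
Q_\lambda g(y)&:=\inf_{z\in\R^d}\bigl\{\lambda|y-z|^2+g(z)\bigr\}.
\end{align*}
The function $Q_\lambda g$ is upper semicontinuous, hence Borel, and $Q_\lambda g\le g$. The dual objective is
\[
\Psi(f,h):=\mu(f)+\nu\bigl(Q_\lambda\Gamma^\epsilon_{f,h}\bigr).
\]
We consider the same two classes of potentials as \cite{CXZ}.

\begin{definition}
Let $\mathcal T:=C_b(\R^d)\times C_c(\R^d;\R^d)$. A pair $(f,h)$ belongs to $\mathcal D$ if
\begin{itemize}
\item[(i)] $f\in L^1(\mu)$ and $Q_\lambda\Gamma^\epsilon_{f,h}\in L^1(\nu)$;
\item[(ii)] $\Gamma^\epsilon_{f,h}\in L^1(\eta)$ and $h(x)\cdot(z-x)\in L^1(\pi)$ whenever $\eta\in\mathcal P_2(\R^d)$, $\pi\in\Pi_M(\mu,\eta)$ and $\pi\ll\mu\otimes\eta$.
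\end{itemize}
\end{definition}

\begin{theorem}\label{thm:duality}
We have $M^{\lambda,\epsilon}(\mu,\nu)=\sup_{\mathcal T}\Psi=\sup_{\mathcal D}\Psi$.
\end{theorem}

This is \cite[Theorem 3.1 and Corollary 3.3]{CXZ}.

\subsection{Dual attainment}

\begin{theorem}\label{thm:attainment}
There exists $(f^*,h^*)\in\mathcal D$, with $h^*\in L^2(\mu;\R^d)$, such that $\Psi(f^*,h^*)=M^{\lambda,\epsilon}(\mu,\nu)$.
\end{theorem}

This is \cite[Theorem 3.4]{CXZ} with its Assumption~1 removed. The case of a Dirac mass needs no separate treatment.

\subsection{Stability under marginal perturbations}

\begin{assumption}\label{ass:lip}
For some $L_c>0$ and all $x,y,x',y'\in\R^d$,
\[
|c(x,y)-c(x',y')|\le L_c\bigl(|x-x'|+|y-y'|\bigr).
\]
\end{assumption}

\begin{theorem}\label{thm:stability}
Let Assumption~\ref{ass:lip} hold and let $\widetilde\mu,\widetilde\nu\in\mathcal P_2(\R^d)$. Write $\delta:=W_2(\mu,\widetilde\mu)$, $\rho:=W_2(\nu,\widetilde\nu)$ and $\overline K:=\max\{K(\mu,\nu),K(\widetilde\mu,\widetilde\nu)\}$. Then
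\[
\bigl|M^{\lambda,\epsilon}(\widetilde\mu,\widetilde\nu)-M^{\lambda,\epsilon}(\mu,\nu)\bigr|\le C\bigl\{(\delta+\rho)+(\delta+\rho)^2\bigr\},
\]
where $C:=L_c(1+\sqrt{1+d})+\epsilon/2+\lambda(1+d+2\overline K)$. For fixed $(\mu,\nu)$, the difference is thus $O(\delta+\rho)$ as $\delta,\rho\to0$.
\end{theorem}

\begin{remark}
The bound in \cite[Theorem 3.7]{CXZ} has the larger quantity $\delta^{2/3}+\delta+\rho$ in place of $\delta+\rho$. The linear order is sharp in each marginal, since $M^{\lambda,\epsilon}(\delta_a,\delta_b)=\lambda|a-b|^2$ when $c=0$. This example is used in \cite{CXZ} for the second marginal.
\end{remark}

\subsection{Convergence to martingale optimal transport}

Let $R_\mu:=\sup_{x\in\supp\mu}|x-m_\mu|$, and let $S(\nu)$ be the smallest eigenvalue of
\[
A(\nu):=\int_{\{y\ne m_\nu\}}\frac{(y-m_\nu)(y-m_\nu)^\top}{|y-m_\nu|}\,\nu(dy).
\]

\begin{theorem}\label{thm:convergence}
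Let Assumption~\ref{ass:lip} hold and let $\mu\preceq_{cx}\nu$.
\begin{itemize}
\item[(i)] We have $\lim_{\lambda\to\infty}\lim_{\epsilon\downarrow0}M^{\lambda,\epsilon}(\mu,\nu)=M(\mu,\nu)$. The same limit is obtained whenever $\lambda\to\infty$ and $\epsilon\log(1+\lambda)\to0$.
\item[(ii)] If $S(\nu)>2R_\mu$, there is $C=C(d,\mu,\nu,L_c,\|c\|_\infty)$ such that, for all $\lambda,\epsilon>0$,
\[
\bigl|M^{\lambda,\epsilon}(\mu,\nu)-M(\mu,\nu)\bigr|\le C\Bigl\{\frac1\lambda+\epsilon\log(1+\lambda)\Bigr\}.
\]
\end{itemize}
\end{theorem}

For marginals in convex order, the condition $S(\nu)>2R_\mu$ is part of \cite[Assumption 1]{CXZ}. The theorem therefore contains \cite[Theorem 3.9]{CXZ}, whose quantitative part also assumes that $\nu$ has compact support.

\section{Strong Duality}\label{sec:duality}

In this section and the next, we abbreviate $V:=M^{\lambda,\epsilon}(\mu,\nu)$. For $\phi=(f,h)\in\mathcal T$ and $P\in\mathcal K$, define
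\[
\ell_\phi(P):=\mu(f)-\E\bigl[f(X)+h(X)\cdot(Z-X)\bigr].
\]
This is linear in $\phi$ and affine in $P$. A law $P\in\mathcal K$ is admissible if and only if $\ell_\phi(P)=0$ for all $\phi\in\mathcal T$. The first lemma, which is the Gibbs variational principle, identifies $\Psi$ as the Lagrangian dual function.

\begin{lemma}\label{lem:gibbs}
We have $\Psi\le V$ on $\mathcal D$. Moreover, $\mathcal T\subset\mathcal D$ and
\begin{equation}\label{eq:lagrangian}
\Psi(\phi)=\inf_{P\in\mathcal K}\{J(P)+\ell_\phi(P)\},\qquad\phi\in\mathcal T.
\end{equation}
In particular, $\Psi$ is concave on $\mathcal T$.
\end{lemma}

\begin{proof}
Given $(f,h)$, write $g:=\Gamma^\epsilon_{f,h}$ and
\[
q(x,z):=\exp\Bigl(\frac{f(x)+h(x)\cdot(z-x)-c(x,z)+g(z)}{\epsilon}\Bigr).
\]
Whenever $g(z)$ is finite, $q(\cdot,z)$ is a positive probability density with respect to $\mu$. Suppose that $P\in\mathcal K$ and that $f(X)$, $h(X)\cdot(Z-X)$ and $g(Z)$ are integrable. Changing the reference measure in the entropy gives
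\begin{equation}\label{eq:gibbs}
J(P)-\E\bigl[f(X)+h(X)\cdot(Z-X)\bigr]
=\E\bigl[g(Z)+\lambda|Z-Y|^2\bigr]+\epsilon H\bigl(P_{XZ}\mid q\,(\mu\otimes P_Z)\bigr).
\end{equation}
For $(f,h)\in\mathcal D$, this identity applies to every admissible $P$. Its left side is then $J(P)-\mu(f)$, and its right side is at least $\nu(Q_\lambda g)$. Hence $\Psi(f,h)\le V$.

Now let $(f,h)\in\mathcal T$. The exponent in the definition of $g$ is $O(1+|z|)$, uniformly in $x$. So $g$ is continuous, $g$ and $Q_\lambda g$ have at most linear growth, and $|\log q(x,z)|\le C(1+|z|)$. Thus $(f,h)\in\mathcal D$, and \eqref{eq:gibbs} applies to every $P\in\mathcal K$. This gives ``$\le$'' in \eqref{eq:lagrangian}.

For the converse, fix $\alpha>0$ and enumerate $\mathbb Q^d$. Let $T(y)$ be the first $z\in\mathbb Q^d$ with
\[
g(z)+\lambda|z-y|^2\le Q_\lambda g(y)+\alpha.
\]
The linear growth of $g$ gives $|T(y)|\le C'(1+|y|)$. Draw $Y\sim\nu$, set $Z:=T(Y)$, and then draw $X$ from $q(x,Z)\mu(dx)$. The resulting law lies in $\mathcal K$. The last entropy in \eqref{eq:gibbs} vanishes for this law, so the right side is at most $\nu(Q_\lambda g)+\alpha$.
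\end{proof}

\begin{lemma}\label{lem:compact}
The functional $J$ is convex and weakly lower semicontinuous. For $a\in\R$, the set $\mathcal K_a:=\{P\in\mathcal K:J(P)\le a\}$ is weakly compact, and every $\ell_\phi$ is continuous on it.
\end{lemma}

\begin{proof}
The first assertion follows from the corresponding properties of $H$, because $P\mapsto(P_{XZ},\mu\otimes P_Z)$ is affine and continuous and the integrand in $J$ is continuous and bounded below. In particular $\mathcal K_a$ is closed. On $\mathcal K_a$, data processing gives
\[
\lambda\E|Z-Y|^2+\epsilon H(P_X\mid\mu)\le a+\|c\|_\infty .
\]
Since $P_Y=\nu$, the moments $\E|Z|^2$ are bounded and all three marginals are tight. Hence $\mathcal K_a$ is compact. The integrand of $\ell_\phi$ is continuous and $O(1+|z|)$, so it is uniformly integrable over $\mathcal K_a$. This proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
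Fix $a<V$. By Lemma~\ref{lem:gibbs}, it suffices to find $\phi\in\mathcal T$ with $\Psi(\phi)\ge a$.

No element of $\mathcal K_a$ is admissible, so the compact sets $\mathcal K_a\cap\{\ell_\phi=0\}$, $\phi\in\mathcal T$, have empty intersection. Finitely many of them, indexed by $\phi_1,\dots,\phi_n$, already have empty intersection. Thus the set
\[
\mathcal C:=\bigl\{(\ell_{\phi_1}(P),\dots,\ell_{\phi_n}(P),t):\ P\in\mathcal K,\ t\ge J(P)\bigr\}\subset\R^{n+1}
\]
does not contain $(0,a)$. By Lemma~\ref{lem:compact}, $\mathcal C$ is convex. It is also closed, since the laws $P$ along a convergent sequence in $\mathcal C$ stay in one compact sublevel set. Strict separation gives $(\alpha,\beta)\in\R^n\times\R$ such that
\[
\alpha\cdot v+\beta t>\beta a\qquad\text{for all }(v,t)\in\mathcal C.
\]
An admissible law supplies a point $(0,t)\in\mathcal C$ with $t>a$, so $\beta>0$. For $\phi:=\sum_i\alpha_i\phi_i/\beta$ we obtain $J+\ell_\phi>a$ on $\mathcal K$. By \eqref{eq:lagrangian}, $\Psi(\phi)\ge a$.
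\end{proof}

\section{Dual Attainment}\label{sec:attainment}

Adding a constant to $f$ does not change $\Psi(f,h)$. By Theorem~\ref{thm:duality}, there is therefore a maximizing sequence in the convex set
\[
\mathcal S:=\{(f,h)\in\mathcal T:\ \mu(f)=0,\ \Psi(f,h)\ge V-1\}.
\]
We first bound this set.

\begin{lemma}\label{lem:apriori}
There is a constant $b$ such that every $(f,h)\in\mathcal S$ satisfies
\begin{equation}\label{eq:lower}
\Gamma^\epsilon_{f,h}(z)\ge-b-2\lambda|z|^2,\qquad z\in\R^d.
\end{equation}
Moreover, $\mathcal S$ is bounded in $L^1(\mu)\times L^2(\mu;\R^d)$, and $\{f^+:(f,h)\in\mathcal S\}$ is uniformly $\mu$-integrable.
\end{lemma}

\begin{proof}
Let $g:=\Gamma^\epsilon_{f,h}$. Integrate the inequality $Q_\lambda g(y)\le g(z)+2\lambda|z|^2+2\lambda|y|^2$ against $\nu(dy)$. Since $\nu(Q_\lambda g)\ge V-1$, we get \eqref{eq:lower} with $b:=1-V+2\lambda m_2(\nu)$. By the definition of $g$, it follows that
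\[
\int\exp\Bigl(\frac{f(x)+h(x)\cdot(z-x)}{\epsilon}\Bigr)\mu(dx)
\le\exp\Bigl(\frac{b+\|c\|_\infty+2\lambda|z|^2}{\epsilon}\Bigr),\qquad z\in\R^d.
\]
Substitute $z=\sqrt{\epsilon/(8\lambda)}\,G$ and take expectations. As $\E e^{v\cdot G}=e^{|v|^2/2}$ and $\E e^{|G|^2/4}=2^{d/2}$, Tonelli's theorem gives
\[
\mu\bigl(e^{U/\epsilon}\bigr)\le2^{d/2}e^{(b+\|c\|_\infty)/\epsilon},
\qquad\text{where }U(x):=f(x)-h(x)\cdot x+\frac{|h(x)|^2}{16\lambda}.
\]
In particular, $U^+$ is bounded in $L^2(\mu)$, uniformly over $\mathcal S$. By Young's inequality,
\[
f(x)+\frac{|h(x)|^2}{32\lambda}\le U^+(x)+8\lambda|x|^2 .
\]
The right side is uniformly integrable, and hence so is $f^+$. Since $\mu(f)=0$, this also bounds $\mu(|f|)=2\mu(f^+)$, and integrating the last display bounds $\mu(|h|^2)$.
\end{proof}

We use the following classical theorem. It extends to vector-valued functions by treating one coordinate after another.

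\begin{theorem}[Koml\'os \cite{Komlos}]\label{thm:komlos}
For every bounded sequence in $L^1(\mu)$, there are a subsequence and a function $F\in L^1(\mu)$ such that the Ces\`aro means of every further subsequence converge to $F$ $\mu$-almost everywhere.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:attainment}]
Choose $(f_n,h_n)\in\mathcal S$ with $\Psi(f_n,h_n)\to V$. Since $\Psi$ is concave, the Ces\`aro means of any subsequence again form a maximizing sequence in $\mathcal S$. By Lemma~\ref{lem:apriori} and Theorem~\ref{thm:komlos}, we may thus assume that $(f_n,h_n)$ converges $\mu$-a.e.\ to a finite, integrable pair $(f^*,h^*)$. Fatou's lemma gives $h^*\in L^2(\mu;\R^d)$. Together with the uniform integrability of $f_n^+$, it also gives $\mu(f^*)\ge0$.

Write $g_n:=\Gamma^\epsilon_{f_n,h_n}$ and $g^*:=\Gamma^\epsilon_{f^*,h^*}$. For $f\in L^1(\mu)$ and $h\in L^2(\mu;\R^d)$, Jensen's inequality yields
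\[
\Gamma^\epsilon_{f,h}(z)\le\|c\|_\infty-\mu(f)+\|h\|_{L^2(\mu)}\bigl(|z|+m_2(\mu)^{1/2}\bigr).
\]
So, for a constant $C$ independent of $n$,
\begin{equation}\label{eq:upper}
Q_\lambda g_n\le g_n\le C(1+|\cdot|),\qquad Q_\lambda g^*\le g^*\le C(1+|\cdot|).
\end{equation}
Fatou's lemma in the integral defining $g_n(z)$ shows that $g^*(z)\ge\limsup_ng_n(z)$ for \emph{every} $z$. Hence, for all $y$ and $z$,
\[
\lambda|y-z|^2+g^*(z)\ge\limsup_nQ_\lambda g_n(y).
\]
Taking the infimum over $z$ gives $Q_\lambda g^*\ge\limsup_nQ_\lambda g_n$. By \eqref{eq:upper} and the reverse Fatou lemma,
\[
\nu(Q_\lambda g^*)\ge\limsup_n\nu(Q_\lambda g_n)=V.
\]
In view of \eqref{eq:upper}, this shows that $Q_\lambda g^*\in L^1(\nu)$, and $\Psi(f^*,h^*)\ge V$.

It remains to check condition (ii) in the definition of $\mathcal D$. The bound \eqref{eq:lower} passes from $g_n$ to $g^*$. With \eqref{eq:upper}, it gives $g^*\in L^1(\eta)$ for all $\eta\in\mathcal P_2(\R^d)$. By Cauchy--Schwarz, $h^*(x)\cdot(z-x)$ is integrable under every coupling of $\mu$ and such an $\eta$. Thus $(f^*,h^*)\in\mathcal D$, and Lemma~\ref{lem:gibbs} gives $\Psi(f^*,h^*)=V$.
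\end{proof}

\begin{remark}
Lemma~\ref{lem:compact} also shows that the infimum in \eqref{eq:triples} is attained. Apply \eqref{eq:gibbs} to a minimizer $P$ and to $(f^*,h^*)$. It yields the Gibbs form $P_{XZ}=q\,(\mu\otimes P_Z)$ and the almost sure identity $Q_\lambda g^*(Y)=g^*(Z)+\lambda|Z-Y|^2$.
\end{remark}

\section{Stability and Convergence}\label{sec:stability}

\subsection{Quantitative stability under marginal perturbations}

We prove a bound with two free parameters, the noise level $\sigma$ and the probability $p$ of making a correction.

\begin{proposition}\label{prop:stability}
In the setting of Theorem~\ref{thm:stability}, let $\sigma>0$, $p\in(0,1]$ and $s:=\sqrt{\delta^2+d\sigma^2}$. Then
\begin{equation}\label{eq:stability}
\bigl|M^{\lambda,\epsilon}(\widetilde\mu,\widetilde\nu)-M^{\lambda,\epsilon}(\mu,\nu)\bigr|
\le L_c(\delta+s)+\frac{\epsilon p\delta^2}{2\sigma^2}+2\lambda\overline K(\delta+\rho)+\lambda\Bigl(\frac{s^2}{p}+2\delta\rho+\rho^2\Bigr).
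\end{equation}
\end{proposition}

\begin{proof}
Let $(X,Z,Y)$ be admissible for $(\mu,\nu)$, with $r:=(\E|Z-Y|^2)^{1/2}\le\overline K$ as in \eqref{eq:K}. Given this triple, draw $\widetilde X\sim\widetilde\mu$ from $X$ and, independently, $\widetilde Y\sim\widetilde\nu$ from $Y$, using the kernels of $W_2$-optimal couplings. Put $W:=(X,\widetilde X)$. Since $\widetilde X$ and $Z$ are conditionally independent given $X$, we have $\E[Z\mid W]=X$ and $I(W;Z)=I(X;Z)$.

Let $B$ be a Bernoulli variable with mean $p$, independent of all these variables, and set
\[
\Delta:=\widetilde X-X,\qquad\Xi:=\frac Bp(\Delta+\sigma G),\qquad\widetilde Z:=Z+\Xi.
\]
Then
\[
\E[\Xi\mid W,Z,\widetilde Y]=\Delta,\qquad\E|\Xi|\le s,\qquad\E|\Xi|^2=s^2/p.
\]
In particular $\E[\widetilde Z\mid W]=\widetilde X$, so $(\widetilde X,\widetilde Z)$ is a martingale. We compare the three terms of the objective at $(\widetilde X,\widetilde Z,\widetilde Y)$ and at $(X,Z,Y)$.

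\smallskip\noindent\emph{Cost.} Assumption~\ref{ass:lip} gives $\E c(\widetilde X,\widetilde Z)\le\E c(X,Z)+L_c(\delta+s)$.

\smallskip\noindent\emph{Entropy.} Given $(W,Z)$, the variable $\Xi$ has law $\theta_W=(1-p)\delta_0+pN(\Delta/p,(\sigma/p)^2I_d)$. Let $\theta$ be the same mixture with $\Delta$ replaced by $0$. Then $H(\theta_W\mid\theta)=p|\Delta|^2/(2\sigma^2)$, and Lemma~\ref{lem:noise} gives
\[
I(\widetilde X;\widetilde Z)\le I(W;Z+\Xi)\le I(X;Z)+\frac{p\delta^2}{2\sigma^2}.
\]

\noindent\emph{Penalty.} Expanding the square,
\[
\E|\widetilde Z-\widetilde Y|^2=\E|Z-\widetilde Y|^2+2\E\bigl[(Z-\widetilde Y)\cdot\Delta\bigr]+\frac{s^2}{p}
\le(r+\rho)^2+2(r+\rho)\delta+\frac{s^2}{p}.
\]

Thus the new triple is admissible for $(\widetilde\mu,\widetilde\nu)$, and its objective exceeds that of the old one by at most the right side of \eqref{eq:stability}. Take the infimum over $(X,Z,Y)$, and then exchange the two pairs of marginals.
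\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If $\delta>0$, choose $\sigma=\delta$ and $p=\delta/(1+\delta)$. Then $s=\delta\sqrt{1+d}$, $p\le\delta$ and $s^2/p=(1+d)(\delta+\delta^2)$. The right side of \eqref{eq:stability} is at most
\[
\Bigl(L_c\bigl(1+\sqrt{1+d}\bigr)+\frac\epsilon2+\lambda(1+d)\Bigr)\delta+2\lambda\overline K(\delta+\rho)+\lambda(1+d)(\delta+\rho)^2,
\]
which gives the stated bound. If $\delta=0$, choose $p=1$ and let $\sigma\downarrow0$. The last assertion holds because $K$ is continuous with respect to $W_2$.
\end{proof}

The choice $p=1$, $\sigma=\delta^{2/3}$ in \eqref{eq:stability}, together with $\delta\le s$, also recovers the version with explicit constants in \cite[Section 6.1]{CXZ}.

\subsection{Convergence to the martingale optimal transport problem}

The rate in Theorem~\ref{thm:convergence} comes from the following correction. At each $x$ we remove a fraction of the mass, pool what was removed, and give it back with a tilt that cancels the drift. The tilting function $\psi$ is taken from the proof of \cite[Proposition 5.3]{CXZ}.

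\begin{lemma}\label{lem:drift}
Let $\mu\preceq_{cx}\nu$ and $S(\nu)>2R_\mu$. There is a constant $C_0$, depending only on $R_\mu$ and $S(\nu)$, with the following property. For every $\pi(dx,dy)=\mu(dx)\pi_x(dy)\in\Pi(\mu,\nu)$, with drift $u(x):=\int(y-x)\,\pi_x(dy)$, there is $\pi'\in\Pi_M(\mu,\nu)$ such that
\[
\sup_{F\text{ Borel}}|\pi'(F)-\pi(F)|\le C_0\,\mu(|u|).
\]
\end{lemma}

\begin{proof}
After a translation, $m_\mu=m_\nu=0$. Note that $\mu(u)=0$. Write $R:=R_\mu$ and $S:=S(\nu)$. Let $e(y):=y/|y|$, with $e(0):=0$, and put $\psi:=A(\nu)^{-1}(e-\nu(e))$. Then
\[
|\psi|\le2/S,\qquad\nu(\psi)=0,\qquad\int y\,\psi(y)^\top\nu(dy)=I_d.
\]
Choose $a>0$ with $2(1+a)^2(R+a)\le S$, and set $C_0:=(1+a)/a^2$ and $t_0:=\mu(|u|)/a^2$. If $t_0=0$, take $\pi'=\pi$. If $t_0>1$, any martingale coupling will do. Otherwise define
\[
t(x):=\min\{1,\ t_0+|u(x)|/a\},\qquad\tau:=\mu(t)\in[t_0,(1+a)t_0],
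\]
and let $\xi$ be the second marginal of the probability measure $\tau^{-1}t(x)\pi(dx,dy)$. Since $t\ge t_0$, we have $\xi\ge\nu/(1+a)$. Also
\[
\tau|m_\xi|=\Bigl|\int\bigl[(t(x)-t_0)x+t(x)u(x)\bigr]\mu(dx)\Bigr|\le Rat_0+a^2t_0,
\]
so $|m_\xi|\le a(R+a)$. Now set
\begin{align*}
v(x)&:=t(x)(x-m_\xi)-(1-t(x))u(x),\\
\pi'_x(dy)&:=(1-t(x))\,\pi_x(dy)+t(x)\,\xi(dy)+\bigl(v(x)\cdot\psi(y)\bigr)\nu(dy).
\end{align*}
The definition of $t$ gives $(1-t)|u|\le at$. Hence $|v|\le(1+a)(R+a)t$ holds $\mu$-a.e., and $|v(x)\cdot\psi(y)|\le t(x)/(1+a)$ by the choice of $a$. The last two terms of $\pi'_x$ therefore have a nonnegative sum.

The measure $\pi'_x$ has mass one and mean $(1-t)(x+u)+tm_\xi+v=x$. Since $\tau m_\xi=\int t(x+u)\,d\mu$, we have $\mu(v)=-\mu(u)=0$, and so
\[
\int\pi'_x\,\mu(dx)=(\nu-\tau\xi)+\tau\xi=\nu.
\]
Thus $\pi':=\mu(dx)\pi'_x(dy)$ lies in $\Pi_M(\mu,\nu)$. Both $\pi$ and $\pi'$ dominate $(1-t)\pi$, which has mass $1-\tau$. They therefore differ on any Borel set by at most $\tau\le C_0\,\mu(|u|)$.
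\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Write $M:=M(\mu,\nu)$, which is finite by Strassen's theorem.

\smallskip\noindent\emph{Step 1: upper bound.}
Let $(X,Y)$ have law in $\Pi_M(\mu,\nu)$, and put $Z:=Y+G/\lambda$. Then $\E[Z\mid X]=X$, and $I(X;Z)\le I(Y;Z)$ by data processing. Using \eqref{eq:gauss} and taking the infimum over $(X,Y)$, we obtain
\begin{equation}\label{eq:conv-upper}
M^{\lambda,\epsilon}(\mu,\nu)-M\le\frac{d+L_c\E|G|}{\lambda}+\frac{\epsilon d}{2}\log(1+k^2\lambda^2),
\qquad k:=\sqrt{m_2(\nu)/d}.
\end{equation}
Bernoulli's inequality gives $1+k^2\lambda^2\le(1+k\lambda)^2\le(1+\lambda)^{2(1+k)}$. So the last term is at most $d(1+k)\,\epsilon\log(1+\lambda)$.

\smallskip\noindent\emph{Step 2: proof of (i).}
We claim that
\begin{equation}\label{eq:conv-lower}
\liminf_{\lambda\to\infty}\ \inf_{\epsilon>0}M^{\lambda,\epsilon}(\mu,\nu)\ge M.
\end{equation}
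Otherwise there are $a<M$, $\lambda_n\to\infty$ and admissible triples $(X_n,Z_n,Y_n)$ with
\[
\E c(X_n,Z_n)+\lambda_n\E|Z_n-Y_n|^2\le a.
\]
Then $\E|Z_n-Y_n|^2\to0$. The laws of $(X_n,Z_n)$ have bounded second moments, so a subsequence converges weakly to some $\pi\in\Pi(\mu,\nu)$. By uniform integrability, $\int h(x)\cdot(z-x)\,d\pi=0$ for all $h\in C_c(\R^d;\R^d)$. Thus $\pi\in\Pi_M(\mu,\nu)$ and $\int c\,d\pi\le a<M$, a contradiction.

Since $M^{\lambda,\epsilon}$ is nondecreasing in $\epsilon$, its limit as $\epsilon\downarrow0$ exists. Both assertions of (i) now follow from \eqref{eq:conv-upper} and \eqref{eq:conv-lower}.

\smallskip\noindent\emph{Step 3: proof of (ii).}
Let $\omega\le2\|c\|_\infty$ be the oscillation of $c$ on $\supp\mu\times\supp\nu$, and put $\kappa:=L_c+\omega C_0$. Let $(X,Z,Y)$ be admissible, with $r:=(\E|Z-Y|^2)^{1/2}$. The coupling $\Law(X,Y)$ has drift $u(X)=\E[Y-Z\mid X]$, so $\mu(|u|)\le r$. By Lemma~\ref{lem:drift} and Assumption~\ref{ass:lip},
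\[
M\le\E c(X,Y)+\omega C_0r\le\E c(X,Z)+\kappa r.
\]
Hence $J\ge M-\kappa r+\lambda r^2\ge M-\kappa^2/(4\lambda)$. It follows that $M^{\lambda,\epsilon}(\mu,\nu)\ge M-\kappa^2/(4\lambda)$, which together with Step~1 proves (ii).
\end{proof}

When $\nu$ has compact support, $\omega$ is at most $L_c$ times the sum of the diameters of the two supports. Then $\kappa$ is bounded in terms of $\mu$, $\nu$ and $L_c$ alone, and Steps~1 and~3 also give the explicit form of the estimate in \cite[Section 6.2]{CXZ}.

\end{document}
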